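\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}_L}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Ecal}{\mathcal{E}_L}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Macroscopic loops in interacting random walk loop soups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

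\begin{document}
\maketitle

\begin{abstract}
Quitmann and Taggi proved that macroscopic loops occur in dimension $d\geq3$ in a
large class of interacting loop soups, which contains the loop representation of
the \textit{Spin O(N) model} and a lattice version of the \textit{Bose gas}. We
give a short, self-contained proof of their theorem. After colouring the loops at
random, we deduce from the classical infrared bound that each colour has nearly
the same local time at any two vertices. At high density this forces the two
vertices to share a loop. The argument applies to every pair of vertices of the
torus and shows that the connection probability is close to one.
\end{abstract}

\section{Introduction and main results}

This paper concerns random collections of closed nearest-neighbour walks on a
torus, which interact through a weight on the number of visits to each vertex and
through a pair potential. Quitmann and Taggi \cite{QT} showed that, in dimension
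three and higher and at large activity, such a system has loops whose length is of
the order of the volume. We reprove their result by a different and much shorter
argument. We first review the earlier work, then define the model and state the
theorems.

\paragraph{Spin O(N) model and Bose gas.}
Long-range order in the Spin O(N) model was established by Fr\"ohlich, Simon and
Spencer \cite{FSS} by means of the infrared bound. In the random walk
representation \cite{BFS}, their theorem says that inserting an \textit{open} walk
between two distant points has a bounded cost. It takes a further argument to see
that \textit{closed} loops are long. Benassi and Ueltschi \cite{BU} supplied one
for the XY model. The theorem of \cite{QT} covers every integer $N\geq2$, and also
models which do not come from a positive spin measure, such as a discretised Bose
gas. Its proof passes to an equivalent random path model and studies a pair of
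open paths of different colours. An infrared bound for this pair is derived from
the chessboard estimate and a polynomial expansion on an enlarged graph, and is
then combined with exponential moment bounds and a site-monotonicity theorem. We
are not aware of another proof.

\paragraph{Dimers and lattice permutations.}
The infrared bound does not require a positive spin measure. Salmhofer and Seiler
\cite{SS} proved it for complex spin systems, among them monomer-dimer systems.
Taggi \cite{T} obtained it for dimers and lattice permutations by working with
paths. Taggi and Wu \cite{TW} introduced a complex spin representation of these
models, from which Klippel, Taggi and Wu \cite{KTW} derived the infrared bound by
Gaussian domination. It is remarked in \cite{KTW} that this route to long-range
order extends to loops which visit a vertex several times. The results on closed
loops in \cite{KTW,QT2}, however, concern the double-dimer model. Our
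Section~\ref{sec:IR} follows this line of work. What is new here is the step from
one open walk to closed loops, in Sections~\ref{sec:rigidity} and~\ref{sec:urn}.

\subsection{Definitions}

For even $L$, let $\T=(\Z/L\Z)^d$ be the torus, with origin $o$ and
nearest-neighbour edge set $\Ecal$. A \textit{loop} of length $|\ell|\geq2$ is a
nearest-neighbour walk $\ell=(\ell(0),\dots,\ell(|\ell|))$ with
$\ell(|\ell|)=\ell(0)$. Its \textit{local time} $n_x(\ell)$ at $x$ is the number
of $j\in\{0,\dots,|\ell|-1\}$ with $\ell(j)=x$. A configuration is a finite
sequence of loops $\omega=(\ell_1,\dots,\ell_{|\omega|})$, and its local times
$n=(n_x)_{x\in\T}$ are $n_x=\sum_jn_x(\ell_j)$.

Take an even \textit{potential} $v:\Z^d\to\R$, a \textit{weight function}
$U:\N_0\to[0,\infty)$, and parameters $N\in\N$, $\lambda>0$. Put
\[
v_L(x,y):=\sum_{z\in\Z^d}v(y-x+Lz),\qquad
W(n):=\prod_{x\in\T}U(n_x)\;\exp\Big(-\sum_{x,y\in\T}v_L(x,y)\,n_xn_y\Big).
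\]
The \textit{random walk loop soup} is the probability measure
\begin{equation}\label{eq:soup}
\Pcal(\omega):=\frac1{\Zcal_\lambda}\,\frac{(N/2)^{|\omega|}}{|\omega|!}\,
W(n)\prod_{j=1}^{|\omega|}\frac{\lambda^{|\ell_j|}}{|\ell_j|},
\end{equation}
where $\Zcal_\lambda$ is the partition function. Its expectation is denoted by $E$.

The assumptions are those of \cite{QT}. The potential is \textit{tempered} if it
is absolutely summable and
\[
\overline v:=v(0)+\sum_{z:\,v(z)<0}v(z)\geq0 .
\]
The weight function is \textit{good} if $\overline U(j):=U(j)e^{-\overline vj^2}$
satisfies $j\,\overline U(j+1)\leq M\,\overline U(j)$ for some $M<\infty$ and all
$j$. Its \textit{range} is $\sup\{j:U(j)>0\}$.

A \textit{reflection} is a map $\theta:\T\to\T$ which replaces one coordinate
$x_j$ by $2a-x_j$, where $a\in\Z+\frac12$. It exchanges the half-torus $\T^+$, on
which $x_j\in(a,a+\frac L2)$ modulo $L$, with its complement $\T^-$. The edges
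joining the two halves have the form $\{x,\theta x\}$, and we say that they are
\textit{cut} by $\theta$. The potential is \textit{separable} if, for every even
$L$ and every reflection,
\begin{equation}\label{eq:separable}
\big(-v_L(x,\theta y)\big)_{x,y\in\T^+}\quad
\text{is symmetric and positive semidefinite.}
\end{equation}

\begin{remark}
In \cite[Definition 4.1]{QT} separability is expressed through a Gram
representation of this matrix, which gives \eqref{eq:separable}. The reflection is
written there as $x_j\mapsto-x_j$. We read that definition as it is applied in the
proof of \cite[Theorem 4.2]{QT}, with the coordinate measured from a plane through
midpoints of edges.
\end{remark}

\paragraph{Special cases.}
The Spin O(N) model is obtained with $v=0$ and
$U(j)=2^{-j}\Gamma(\frac N2)/\Gamma(\frac N2+j)$, and the discretised Bose gas
with $N=2$, $U=1$ and $\overline v>0$. A sufficiently strong on-site repulsion,
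together with an attraction proportional to $e^{-\iota|x|_1}$ with $\iota>0$ or to
$|x|_1^{-s}$ with $s>d$, is tempered and separable; see \cite{QT}.

\subsection{Main results on macroscopic loops}

We write $x\leftrightarrow y$ if some loop visits both $x$ and $y$. We let
$\Gamma_x$ be the loop of smallest index which visits $x$, with $|\Gamma_x|=0$ if
there is none. The following is Theorem 1.1 of \cite{QT}.

\begin{theorem}[Quitmann and Taggi]\label{thm:main}
For all integers $d\geq3$ and $N\geq2$ there is an integer $R=R(d,N)$ with the
following property. If $v$ is tempered and separable, and $U$ is good and has
range at least $R$, then there is $\lambda_0<\infty$ such that, for each
$\lambda>\lambda_0$:
\begin{enumerate}
\item[(i)] there is $c_1>0$ such that
$\liminf_{L\to\infty,\,L\in2\N}L^{-d}E(|\Gamma_x|)>c_1$ for every vertex $x$;
\item[(ii)] there are $c_2,c_3\in(0,1)$ such that $\Pcal(o\leftrightarrow x)>c_3$
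for every even $L$ and every $x\in\T$ which has only odd coordinates and lies
within graph distance $c_2L$ of $o$.
\end{enumerate}
\end{theorem}

We deduce it from a stronger bound, which has no restriction on parity or
distance.

\begin{theorem}\label{thm:strong}
Let $d\geq3$, $N\geq2$ and $R\geq1$ be integers, let $v$ be tempered and
separable, and let $U$ be good with range at least $R$. There is
$\lambda_0<\infty$ such that, for all $\lambda>\lambda_0$, all even $L\geq4$ and
all $x,y\in\T$,
\[
\Pcal(x\leftrightarrow y)\geq1-\frac{C_0N^2}{R},
\]
where $C_0$ depends only on $d$.
\end{theorem}

\paragraph{Organisation and structure of the proof.}
Give each loop one of $N$ colours, uniformly and independently, and let $n_x^i$ be
the local time of colour $i$ at $x$. The proof rests on two inequalities, valid
for every $\lambda$:
\begin{equation}\label{eq:outline}
\frac1{8N^2}\,E\big(n_x\one_{\{x\not\leftrightarrow y\}}\big)
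\;\leq\;E\Big[\big(\sqrt{n^1_x}-\sqrt{n^1_y}\,\big)^2\Big]\;\leq\;C(d).
\end{equation}
In Section~\ref{sec:colours} we compute the law of the edge crossings and show
that the density is high when $\lambda$ is large. In Section~\ref{sec:IR} we prove
the infrared bound for one open walk, and in Section~\ref{sec:rigidity} we deduce
from it the upper bound in \eqref{eq:outline}. In Section~\ref{sec:urn} we prove
the lower bound: if no loop joins $x$ to $y$, the colours at $x$ fluctuate
regardless of those at $y$. In Section~\ref{sec:proof} we conclude. All facts
about loop models and reflection positivity that we need are proved in the text.

\section*{Notation}

\begin{center}
\begin{tabular}{ll}
$[N]$, $\be_j$ & the set $\{1,\dots,N\}$ of colours; the $j$-th unit vector\\
$|k|$, $k!$, $\phi^k$ & $\sum_ak_a$, $\prod_ak_a!$ and $\prod_a\phi_a^{k_a}$, for a multi-index $k$\\
$m^i_e$ & number of steps of colour $i$ along the edge $e$, in either direction\\
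$\overline n$ & the density $L^{-d}\sum_xn_x$\\
$\|\cdot\|_2$ & the norm of $L^2(\Pcal)$
\end{tabular}
\end{center}

From now on the assumptions of Theorem~\ref{thm:strong} are in force, $L\geq4$ is
even and $\lambda>0$ is arbitrary. The letter $C$ stands for finite constants
which depend only on $d$ and may change between occurrences.

\section{Colours and crossing numbers}\label{sec:colours}

In this section we find the law of the crossing numbers
$m=(m^i_e)\in\N_0^{\Ecal\times[N]}$ and estimate the density. We keep the symbol
$\Pcal$ for the law of the coloured soup. By \eqref{eq:soup}, a coloured
configuration has probability
\begin{equation}\label{eq:coloured}
\frac{\lambda^{|n|}W(n)}{\Zcal_\lambda}\,\nu(\omega),\qquad
\nu(\omega):=\frac1{|\omega|!}\prod_j\frac1{2|\ell_j|}.
\end{equation}
If $i_j$ denotes the colour of $\ell_j$, then expanding the exponential gives
\begin{equation}\label{eq:exp}
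\sum_\omega\nu(\omega)\prod_jf(\ell_j,i_j)
=\exp\Big(\sum_\ell\sum_{i\in[N]}\frac{f(\ell,i)}{2|\ell|}\Big)
\end{equation}
whenever the sum on the right converges absolutely.

Define $\partial m\in\N_0^{\T\times[N]}$ by
$(\partial m)^i_x:=\sum_{e\ni x}m^i_e$. In every configuration
$(\partial m)_x^i=2n_x^i$ and $|m|=|n|$. For $k\in\N_0^{\T\times[N]}$ put
$n_x(k):=\frac12\sum_ik^i_x$ and
\[
w(k):=\lambda^{|k|/2}\,W(n(k))\prod_{x,i}(k_x^i-1)!!
\]
if all entries of $k$ are even, with $(-1)!!=1$. Put $w(k):=0$ otherwise.

These weights grow at most exponentially. Indeed, since
$0\leq\sum_xn_xn_{x+z}\leq\sum_xn_x^2$,
\[
\sum_{x,y}v_L(x,y)\,n_xn_y=\sum_{z\in\Z^d}v(z)\sum_xn_xn_{x+z}
\geq\overline v\sum_xn_x^2,
\]
so that $W(n)\leq\prod_x\overline U(n_x)$. As $U$ is good, there is $K=K(U,v)$
with $\overline U(j)\leq K^{j+1}/j!$ for all $j\geq0$. Together with
$\prod_i(k^i_x-1)!!\leq2^{n_x(k)}\,n_x(k)!$, this gives
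\begin{equation}\label{eq:wbound}
0\leq w(k)\leq K^{L^d}(2K\lambda)^{|k|/2}.
\end{equation}

The next formula is a form of the classical relation between loop soups and
Gaussian fields \cite{BFS,LJ,WP}. Weights of this kind also define the random wire
model of \cite{BU}.

\begin{lemma}\label{lem:law}
The crossing numbers have the law
$\displaystyle\Pcal(m)=\frac{w(\partial m)}{\Zcal_\lambda\,m!}$.
\end{lemma}

\begin{proof}
Let $J=(J_e^i)$ be small real numbers, and regard each $J^i$ as a symmetric matrix
indexed by $\T$ which vanishes outside the edges. Let $\gamma$ be the standard
Gaussian measure on $\R^{\T\times[N]}$. By \eqref{eq:exp},
\begin{align*}
\sum_\omega\nu(\omega)J^{m(\omega)}
&=\prod_i\exp\Big(\sum_{j\geq2}\frac{\tr[(J^i)^j]}{2j}\Big)
=\prod_i\det(1-J^i)^{-1/2}\\
&=\int\exp\Big(\sum_{\{x,y\}\in\Ecal}\sum_iJ^i_{\{x,y\}}\phi_x^i\phi_y^i\Big)\,d\gamma
=\sum_m\frac{J^m}{m!}\int\phi^{\partial m}\,d\gamma .
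\end{align*}
The moment $\int\phi^k\,d\gamma$ equals $\prod_{x,i}(k^i_x-1)!!$ if all entries of
$k$ are even, and vanishes otherwise. Compare the coefficients of $J^m$ and use
\eqref{eq:coloured}, noting that $n$ is determined by $m$.
\end{proof}

\begin{lemma}\label{lem:density}
For each $\lambda$ we have $\sup_LE(n_o)<\infty$. Moreover,
$\sup_L\Pcal(\overline n\leq R/2)\to0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Fix $r\geq R$ with $U(r)>0$. We bound $\Zcal_\lambda=\sum_mw(\partial m)/m!$ from
above by \eqref{eq:wbound}. We bound it from below by the term in which $m^1_e=2r$
on the edges of a perfect matching and all other entries vanish. This yields
\[
(c\lambda^r)^{L^d}\leq\Zcal_\lambda\leq\big(Ke^{2dNK\lambda}\big)^{L^d},
\qquad c:=\frac{U(r)\,e^{-r^2\sum_z|v(z)|}}{\sqrt{(2r)!}}.
\]
By Jensen's inequality and translation invariance,
$2^{L^dE(n_o)}\leq E(2^{|n|})=\Zcal_{2\lambda}/\Zcal_\lambda$, and the first claim
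follows. The second follows from Markov's inequality: for $\lambda\geq1$,
\[
\Pcal(\overline n\leq r/2)\leq\lambda^{rL^d/2}E(\lambda^{-|n|})
=\lambda^{rL^d/2}\,\frac{\Zcal_1}{\Zcal_\lambda}
\leq\big(c^{-1}Ke^{2dNK}\lambda^{-r/2}\big)^{L^d}.\qedhere
\]
\end{proof}

\section{Reflection positivity and infrared bound}\label{sec:IR}

In this section we treat the numbers $w(k)$ as the moments of a spin system. They
need not be the moments of a positive measure, but, as in \cite{SS,KTW}, this does
not affect the method of \cite{FSS}.

Let $\Acal$ be the algebra of entire functions of
$\phi=(\phi^i_x)\in\mathbb C^{\T\times[N]}$ with real Taylor coefficients. For
$F=\sum_kF_k\phi^k\in\Acal$ we set
\[
[F]:=\sum_kF_k\,w(k).
\]
By \eqref{eq:wbound} and Cauchy's estimates, $\sum_k|F_k|\,w(k)$ is at most a
constant times the supremum of $|F|$ on a fixed polydisc. Hence $[\,\cdot\,]$
commutes with locally uniform limits, which justifies the expansions below.

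Write $\phi_x\cdot\phi_y:=\sum_i\phi_x^i\phi_y^i$ and
$H:=\sum_{\{x,y\}\in\Ecal}\phi_x\cdot\phi_y$. Then
$e^H=\sum_m\phi^{\partial m}/m!$, so $[e^H]=\Zcal_\lambda$. We define the
\textit{two-point function}
\[
G(x,y):=\frac{[\phi_x^1\phi_y^1\,e^H]}{\Zcal_\lambda},
\]
which is symmetric and translation invariant. For an edge $e=\{x,y\}$ we have
$\phi_x^1\phi_y^1e^H=\sum_mm^1_e\,\phi^{\partial m}/m!$, and Lemma~\ref{lem:law}
gives
\begin{equation}\label{eq:edge}
G(x,y)=E(m^1_e).
\end{equation}

A reflection $\theta$ acts on $\Acal$ by substituting $\phi_{\theta x}$ for
$\phi_x$. Let $\Acal^+$ consist of the functions in $\Acal$ which depend only on
$(\phi_x)_{x\in\T^+}$. The treatment of the potential in the next lemma is the
usual one \cite{FILS,QT}.

\begin{lemma}[Reflection positivity]\label{lem:RP}
The bilinear form $\langle F,F'\rangle:=[F\,\theta F']$ on $\Acal^+$ is symmetric
and positive semidefinite. In particular,
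\begin{equation}\label{eq:CS}
\langle F,F'\rangle\leq\tfrac12\langle F,F\rangle+\tfrac12\langle F',F'\rangle .
\end{equation}
\end{lemma}

\begin{proof}
First note that $v_L(\theta x,\theta y)=v_L(x,y)$. For $x,y$ in opposite halves
this is the symmetry in \eqref{eq:separable}. Any other pair is a translate of
such a pair or satisfies $\theta y-\theta x=y-x$. It follows that, for monomials
in $\Acal^+$,
\[
\langle\phi^k,\phi^l\rangle=f(k)f(l)\,
\exp\Big(-2\sum_{x,y\in\T^+}v_L(x,\theta y)\,n_x(k)\,n_y(l)\Big),
\]
where the real number $f(k)$ collects the factors of $w$ which involve only
$\T^+$. The exponent is a positive semidefinite kernel in $(k,l)$ by
\eqref{eq:separable}, and hence so is its exponential, by the Schur product
theorem. This proves the claim for polynomials, and it extends to $\Acal^+$ by
continuity.
\end{proof}

For $\xi$ in the dual torus $\frac{2\pi}L\T$, let
$\hat G(\xi):=\sum_xe^{-\mathrm i\xi\cdot x}G(o,x)$, which is real, and
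$\varepsilon(\xi):=2\sum_j(1-\cos\xi_j)$. Since
$\varepsilon(\xi)\geq4|\xi|^2/\pi^2$ on $(-\pi,\pi]^d$ and $d\geq3$,
\[
g:=\sup_L\frac1{L^d}\sum_{\xi\neq0}\frac1{\varepsilon(\xi)}<\infty .
\]
The \textit{parity} of a vertex is that of the sum of its coordinates.

\begin{proposition}[Infrared bound]\label{prop:IR}
There is a number $\mu$, which may depend on $L$ and on all the parameters, such
that $|G(x,y)-\mu|\leq2g$ for all $x,y$ of opposite parity.
\end{proposition}

The first step of the proof is standard, see \cite{FSS,FILS} and
\cite[Chapter 10]{FV}. The second relates the modes $\xi$ and $\xi+\bpi$, where
$\bpi=(\pi,\dots,\pi)$. Such a use of bipartiteness appears in \cite{SS,T,KTW}.

\begin{proof}
\textit{Step 1: Gaussian domination.} For $h:\T\to\R$ let
$\psi_x:=\phi_x+(h_x,0,\dots,0)$ and
\[
H_h:=d\sum_x\phi_x\cdot\phi_x
-\frac12\sum_{\{x,y\}\in\Ecal}(\psi_x-\psi_y)\cdot(\psi_x-\psi_y),
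\qquad Z(h):=[e^{H_h}].
\]
For constant $h$ we have $H_h=H$. We claim that $Z(h)\leq Z(0)$ for all $h$.

Given a reflection $\theta$, let $S\subset\T^+$ be the set of endpoints in $\T^+$
of the cut edges. Expanding the squares on these edges gives
$H_h=A_h+\theta A_{h\circ\theta}+\sum_{x\in S}\psi_x\cdot\psi_{\theta x}$, where
$A_h\in\Acal^+$ is the sum of the terms which involve only vertices of $\T^+$.
Therefore
\begin{equation}\label{eq:split}
e^{H_h}=\sum_{p\in\N_0^{S\times[N]}}\Psi_p^h\;\theta\Psi_p^{h\circ\theta},
\qquad\Psi^h_p:=\frac{\psi^p}{\sqrt{p!}}\,e^{A_h}\in\Acal^+,
\end{equation}
and $\Psi_p^h$ depends on $h$ only through its values on $\T^+$. Let $h^\pm$ be
the $\theta$-invariant function which agrees with $h$ on $\T^\pm$. By
\eqref{eq:split} and \eqref{eq:CS},
\begin{equation}\label{eq:half}
Z(h)\leq\tfrac12Z(h^+)+\tfrac12Z(h^-).
\end{equation}
Fix a finite set $I\subset\R$. Among the maximisers of $Z$ over $I^{\T}$, choose
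$h$ with the fewest edges $\{x,y\}$ on which $h_x\neq h_y$. Suppose that such an
edge exists, and let $\theta$ cut it. By \eqref{eq:half}, both $h^+$ and $h^-$ are
maximisers. Together they have fewer than twice as many such edges as $h$, which
is a contradiction. So $h$ is constant. As $I$ is arbitrary, the claim follows.

With $(\triangle h)_x:=\sum_{y\sim x}(h_y-h_x)$ we have
$H_{th}=H+t\sum_x\phi^1_x(\triangle h)_x+\frac{t^2}2\sum_xh_x(\triangle h)_x$. The
second derivative of $Z(th)$ at $t=0$ is non-positive, which means that
\[
\sum_{x,y}G(x,y)(\triangle h)_x(\triangle h)_y\leq-\sum_xh_x(\triangle h)_x .
\]
The function $h_x=\cos(\xi\cdot x)$ is an eigenvector of $G$ and of $-\triangle$,
with eigenvalues $\hat G(\xi)$ and $\varepsilon(\xi)$. Hence
\begin{equation}\label{eq:upper}
\hat G(\xi)\leq1/\varepsilon(\xi)\qquad\text{for }\xi\neq0 .
\end{equation}

\textit{Step 2: a change of sign.} Replace $w(k)$ by $(-1)^{|k|/2}w(k)$.
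Lemma~\ref{lem:RP} remains true, since the sign is absorbed in $f(k)f(l)$. Each
edge has exactly one even endpoint, so $|m|$ is the sum of the entries of
$\partial m$ at even vertices. Thus the terms $m$ which contribute to $[e^H]$ have
$|m|$ even, and $[e^H]$ is unchanged. In $[\phi^1_x\phi^1_ye^H]$ the term $m$
acquires the sign $(-1)^{|m|+1}$, and for the contributing terms $|m|$ is odd
exactly when $x$ and $y$ have opposite parity. So $G(o,x)$ is replaced by
$-e^{-\mathrm i\bpi\cdot x}G(o,x)$. The only positivity used in Step 1 was
Lemma~\ref{lem:RP} and $[e^H]>0$. Hence \eqref{eq:upper} holds for the new
weights, which means that
\[
-\hat G(\xi+\bpi)\leq1/\varepsilon(\xi)\qquad\text{for }\xi\neq0 .
\]

\textit{Step 3: Fourier inversion.} We have shown that
$|\hat G(\xi)|\leq1/\varepsilon(\xi)+1/\varepsilon(\xi+\bpi)$ for
$\xi\neq0,\bpi$. Put $\mu:=L^{-d}(\hat G(0)-\hat G(\bpi))$. For odd $x$ this is
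the contribution of the modes $0$ and $\bpi$ to $G(o,x)$, so
$|G(o,x)-\mu|\leq L^{-d}\sum_{\xi\neq0,\bpi}|\hat G(\xi)|\leq2g$.
\end{proof}

\section{From the two-point function to the local times}\label{sec:rigidity}

In this section we prove the upper bound in \eqref{eq:outline}. Put
$X_e:=\sqrt{m_e^1}$. We compare $X_e$ and $X_f$ first for edges cut by the same
reflection, and then for perpendicular edges. By \eqref{eq:edge} and
Proposition~\ref{prop:IR},
\begin{equation}\label{eq:mean}
|E(m^1_e)-\mu|\leq2g\qquad\text{for every edge }e .
\end{equation}

The next lemma is the central step. It is an analogue of the Hoffmann-Ostenhof
inequality \cite{HO}, in which the kinetic energy of a many-body state controls
the gradient of the square root of its density.

\begin{lemma}\label{lem:plane}
If $e$ and $f$ are cut by the same reflection, then $\|X_e-X_f\|_2\leq C$.
\end{lemma}

\begin{proof}
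Write $e=\{x,\theta x\}$ and $f=\{y,\theta y\}$, with $x,y\in S$ distinct. We use
\eqref{eq:split} with $h=0$ and write $\Psi_p:=\Psi_p^0$. The product
$\Psi_p\,\theta\Psi_p$ is the sum of those terms $\phi^{\partial m}/m!$ of $e^H$
in which $m$ equals $p$ on the cut edges. By Lemma~\ref{lem:law},
\begin{equation}\label{eq:norm}
\langle\Psi_p,\Psi_p\rangle=\Zcal_\lambda\;
\Pcal\big(m^i_{\{z,\theta z\}}=p^i_z\text{ for all }z\in S,\ i\in[N]\big).
\end{equation}
Let $\delta_x$ be the unit multi-index at $(x,1)$, so that
$\phi_x^1\Psi_p=\sqrt{p^1_x+1}\;\Psi_{p+\delta_x}$. With
$\kappa_p:=\sqrt{(p_x^1+1)(p_y^1+1)}$, we obtain from \eqref{eq:split}
\[
\Zcal_\lambda\,G(x,y)=\sum_p\kappa_p\,\langle\Psi_{p+\delta_x+\delta_y},\Psi_p\rangle,
\qquad
\Zcal_\lambda\,G(x,\theta y)=\sum_p\kappa_p\,\langle\Psi_{p+\delta_x},\Psi_{p+\delta_y}\rangle .
\]
Apply \eqref{eq:CS} to each term. Since $\kappa_p$ is increasing in $p$, both sums
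are at most $\sum_p\kappa_p\langle\Psi_p,\Psi_p\rangle$. One of $y$ and $\theta y$
has parity opposite to that of $x$. Hence \eqref{eq:norm} and
Proposition~\ref{prop:IR} give
\[
E\sqrt{(m^1_e+1)(m^1_f+1)}\;\geq\;\max\{G(x,y),\,G(x,\theta y)\}\;\geq\;\mu-2g .
\]
Together with \eqref{eq:mean}, this yields
\[
\Big\|\sqrt{m^1_e+1}-\sqrt{m^1_f+1}\,\Big\|_2^2\leq2(\mu+2g+1)-2(\mu-2g)=2+8g .
\]
The lemma follows because $0\leq\sqrt{t+1}-\sqrt t\leq1$ for $t\geq0$.
\end{proof}

\begin{lemma}\label{lem:square}
If $e$ and $f$ are perpendicular and share a vertex, then $\|X_e-X_f\|_2\leq C$.
\end{lemma}

\begin{proof}
Let $e,f,e',f'$ be the consecutive sides of a unit square, and let $a,b,a',b'$ be
their crossing numbers of colour $1$. For $m$ with $a,a'\geq1$, define $\tilde m$
by lowering $a,a'$ by one and raising $b,b'$ by one. Then
$\partial\tilde m=\partial m$, so Lemma~\ref{lem:law} gives
\[
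\Pcal(m)\,\frac{aa'}{b+1}=\Pcal(\tilde m)\,(b'+1)=\Pcal(\tilde m)\,\tilde m^1_{f'} .
\]
The map $m\mapsto\tilde m$ is injective, and so $E\big(aa'/(b+1)\big)\leq E(b')$.
With $u:=\sqrt{aa'}$ we have
\[
\big(\sqrt u-\sqrt{b+1}\big)^2\leq\frac{(u-b-1)^2}{b+1}
=\frac{aa'}{b+1}+b+1-a-a'+(X_e-X_{e'})^2 .
\]
Take expectations, and use \eqref{eq:mean} and Lemma~\ref{lem:plane} for $e,e'$.
This gives
\[
\big\|\sqrt u-\sqrt{b+1}\big\|_2^2\leq1+8g+\|X_e-X_{e'}\|_2^2\leq C .
\]
Finally, $\sqrt u$ lies between $X_e$ and $X_{e'}$, so
$\|\sqrt u-X_e\|_2\leq C$, while $|\sqrt{b+1}-X_f|\leq1$.
\end{proof}

\begin{proposition}\label{prop:rigidity}
For all $x,y\in\T$ and $i\in[N]$ we have
$\big\|\sqrt{n^i_x}-\sqrt{n^i_y}\,\big\|_2\leq C$.
\end{proposition}

\begin{proof}
By symmetry we may take $i=1$. Consider any two edges $e=\{x,x+\be_j\}$ and
$f=\{y,y+\be_l\}$, and choose $z$ with $z_1=x_1$ and $z_2=y_2$. In the sequence
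\[
e,\quad\{x,x+\be_1\},\quad\{z,z+\be_1\},\quad\{z,z+\be_2\},\quad\{y,y+\be_2\},\quad f,
\]
consecutive edges coincide or are covered by Lemma~\ref{lem:plane} or
Lemma~\ref{lem:square}. Thus $\|X_e-X_f\|_2\leq C$ for all edges $e,f$. Since
$\sqrt{2n_x^1}$ is the Euclidean norm of the vector $(X_e)_{e\ni x}$,
\[
2\big(\sqrt{n^1_x}-\sqrt{n^1_y}\,\big)^2\leq\sum_{e\ni x}(X_e-X_{e+y-x})^2 ,
\]
and it remains to take expectations.
\end{proof}

\section{Colours at vertices which share no loop}\label{sec:urn}

In this section we prove the lower bound in \eqref{eq:outline}. The tool is the
familiar decomposition of the loops through a vertex into excursions \cite{LJ,WP}.
This is the only place where $N\geq2$ is needed.

\begin{proposition}\label{prop:urn}
For distinct $x,y\in\T$,
\[
E\big(n_x\one_{\{x\not\leftrightarrow y\}}\big)
\leq8N^2\,\big\|\sqrt{n^1_x}-\sqrt{n^1_y}\,\big\|_2^2 .
\]
\end{proposition}

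\begin{proof}
We compute the law of $n^1_x$ given $n=(n_z)_{z\in\T}$, $n_y^1$ and the event
$\{x\not\leftrightarrow y\}$. Take small variables $t=(t_z)_{z\in\T}$, $s$ and
$u$. Let $q=q(t)$ be the sum of $t^{n(\ell)}$ over the loops with $\ell(0)=x$,
$n_x(\ell)=1$ and $n_y(\ell)=0$. If $n_x(\ell)=j\geq1$, then $j$ of the $|\ell|$
cyclic shifts of $\ell$ start at $x$. Such a loop starting at $x$ splits uniquely
into $j$ excursions from $x$. Therefore
\[
\sum_{\substack{\ell:\ n_x(\ell)=j,\\ n_y(\ell)=0}}\frac{t^{n(\ell)}}{|\ell|}
=\frac1j\sum_{\substack{\ell:\ n_x(\ell)=j,\\ n_y(\ell)=0,\ \ell(0)=x}}t^{n(\ell)}
=\frac{q^j}j .
\]
Put $\alpha:=\frac12$ and $\beta:=\frac{N-1}2$. By \eqref{eq:exp},
\[
\sum_{\omega:\,x\not\leftrightarrow y}\nu(\omega)\,t^n\,s^{n^1_x}\,u^{n^1_y}
=\Phi\,\exp\Big(\sum_{j\geq1}\frac{(s^j+N-1)\,q^j}{2j}\Big)
=\Phi\,(1-sq)^{-\alpha}(1-q)^{-\beta},
\]
where $\Phi$ is the contribution of the loops which avoid $x$, and depends neither
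on $s$ nor on $t_x$. As $q$ is homogeneous of degree one in $t_x$, the part of
degree $r$ in $t_x$ is
\[
\Phi\,q^r\,\sum_{j=0}^r
\frac{\Gamma(\alpha+j)\,\Gamma(\beta+r-j)}{\Gamma(\alpha)\,\Gamma(\beta)\,j!\,(r-j)!}\,s^j .
\]
Here the dependence on $s$ factors out, and the remaining factor in
\eqref{eq:coloured} is a function of $n$ alone. So, under the conditioning above
with $n_x=r$, the probability that $n_x^1=j$ is proportional to the coefficient of
$s^j$ in the last sum. This is the law of a binomial variable $B$ with $r$ trials
whose success probability $Y$ is random, with distribution
$\mathrm{Beta}(\alpha,\beta)$. In particular,
\[
\Var B\geq r^2\Var Y=\frac{2(N-1)\,r^2}{N^2(N+2)}\geq\frac{r^2}{2N^2}.
\]
If $B'$ is an independent copy of $B$, then
$|B-B'|\leq2\sqrt r\,|\sqrt B-\sqrt{B'}|$. Hence $\Var B\leq4r\Var\sqrt B$ and
$\Var\sqrt B\geq r/(8N^2)$. Since $n_y^1$ is fixed by the conditioning, the
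conditional expectation of $(\sqrt{n^1_x}-\sqrt{n^1_y})^2$ is at least
$n_x/(8N^2)$. Integrating over $\{x\not\leftrightarrow y\}$ finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:strong}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
It suffices to treat $x\neq y$. For every vertex $z$,
\[
n_z\leq2n_x+2\sum_{i\in[N]}\big(\sqrt{n_z^i}-\sqrt{n_x^i}\,\big)^2 .
\]
Multiply by $\one_{\{x\not\leftrightarrow y\}}$, take expectations and average
over $z$. Propositions~\ref{prop:rigidity} and~\ref{prop:urn} give
$E(\overline n\,\one_{\{x\not\leftrightarrow y\}})\leq CN^2$. Consequently,
\[
\Pcal(x\not\leftrightarrow y)\leq\Pcal(\overline n\leq R/2)+\frac{2CN^2}R .
\]
By Lemma~\ref{lem:density} there is $\lambda_0$ such that the first term on the
right is at most $1/R$ for all $\lambda>\lambda_0$ and all even $L\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
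Take $R\geq2C_0N^2$ and $\lambda_0$ as in Theorem~\ref{thm:strong}. For
$\lambda>\lambda_0$ we then have $\Pcal(x\leftrightarrow y)\geq\frac12$ for all
even $L\geq4$ and all $x,y\in\T$. This gives (ii) with $c_3=\frac13$ and any
$c_2\in(0,1)$. For $L=2$ there is nothing to prove, because the only vertex with
odd coordinates is at distance $d>2c_2$ from $o$.

For (i), note that $\Pcal$ is invariant under reordering of the loops. Given the
configuration up to order, $\Gamma_x$ is therefore uniform among the loops which
visit $x$, and there are at most $n_x$ of them. By the Cauchy--Schwarz inequality,
\[
\Pcal(y\in\Gamma_x)\geq E\big(n_x^{-1}\one_{\{x\leftrightarrow y\}}\big)
\geq\frac{\Pcal(x\leftrightarrow y)^2}{E(n_x)}\geq\frac1{4E(n_o)} .
\]
The length of a loop is at least the number of vertices it visits. Summing over
$y$, we obtain $E(|\Gamma_x|)\geq L^d/(4E(n_o))$, and $E(n_o)$ is bounded in $L$
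by Lemma~\ref{lem:density}.
\end{proof}

\end{document}
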